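\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\setlist{font=\normalfont\upshape}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\RGamma}{\mathbf{R}\Gamma}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
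\newcommand{\op}{\mathrm{op}}
\newcommand{\Db}{\mathcal{D}^{\mathrm{b}}_{\mathrm{fg}}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Homomorphic images of noncommutative Gorenstein rings]{Cohen--Macaulay covers and homomorphic images of noncommutative Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every affine noetherian PI algebra over a field is a homomorphic image of an affine noetherian PI algebra which is Auslander--Gorenstein and Macaulay. Likewise, every noetherian connected graded PI algebra is a graded homomorphic image of a noetherian Artin--Schelter Gorenstein algebra. These are noncommutative counterparts of Kawasaki's solution of Sharp's conjecture. The main step is a Macaulayfication theorem for PI algebras which makes no assumption on the centre. We finish with the commutative rings that such noncommutative presentations reach: a commutative noetherian ring of finite Krull dimension has a Gorenstein complex if and only if it is a homomorphic image of a Gorenstein order.
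\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Dualities over a commutative noetherian ring $R$ of finite Krull dimension come from presentations of $R$ as a quotient of a better ring. For dualizing complexes the better ring is Gorenstein. This was Sharp's conjecture \cite{Sha79} and is a theorem of Kawasaki \cite{Kaw02}. For the weaker dualities between $\Db(R)$ and the bounded derived category of some noetherian abelian category, Hrbek and Martini \cite{HM} showed that the better ring is Cohen--Macaulay. Both results depend on Kawasaki's Cohen--Macaulay Rees algebras, and hence on a large supply of central elements. In this paper, we construct such presentations for noncommutative algebras whose centre may be as small as the base field. Our main result, Theorem~\ref{main}, says that every affine noetherian algebra satisfying a polynomial identity (PI) is a homomorphic image of an affine noetherian PI algebra which is Auslander--Gorenstein and Macaulay. Theorem~\ref{main-graded} is the graded version: every noetherian connected graded PI algebra is a graded quotient of a noetherian Artin--Schelter Gorenstein algebra.

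A commutative affine algebra is a quotient of a polynomial ring, but polynomial rings have no substitute here. Free algebras and algebras of generic matrices are not noetherian. Moreover, Stafford and Zhang \cite{SZ} found affine noetherian PI algebras with no noetherian finite filtration, and these cannot be quotients of any of the usual filtered regular algebras. The closest earlier result that we know of is due to J\o rgensen \cite{Jo99}. He proved that a noetherian connected graded algebra with a balanced dualizing complex is a quotient of an Artin--Schelter Gorenstein algebra \emph{provided that it is Cohen--Macaulay}. His proof uses the trivial extension by the canonical bimodule. Without the Cohen--Macaulay hypothesis, the trivial extension is only a dg~ring (cf.\ \cite{Jo03}). The problem is therefore to remove this hypothesis, just as it was for commutative rings before \cite{Kaw02}.

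We do so in Theorem~\ref{CM-cover}, which shows that every affine noetherian PI algebra $A$ is a retract of a Cohen--Macaulay quotient of some polynomial ring $A[t_1,\dots,t_r]$. In general $A$ has no useful central ideal to blow up. It does have a nonzero ideal $I$ on which a commutative ring acts with finitely many generators, and we use this action to express $A$ as a fibre product of $A/I$ and an algebra which is finite over its centre. We make the first piece Cohen--Macaulay by induction, make the second one Cohen--Macaulay by blowing up, and glue the results in codimension one. For this induction to work, the theorem has to be stated for all modules, compatibly with all their endomorphisms. The commutative input is Kawasaki's theorem on blow-ups \cite{Kaw00}.

Noncommutative presentations also tell us something new about commutative rings. Between dualizing complexes and the general dualities of \cite{HM} lie the Gorenstein complexes. The rings admitting one are described in \cite[Theorem~7.10]{HM} through their Cohen--Macaulay hearts. In Theorem~\ref{Gor-order} we supply the description in the form of Sharp's conjecture: they are exactly the commutative homomorphic images of Gorenstein orders.

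Section~\ref{s:PI} collects what we need about PI algebras and constructs the fibre product mentioned above (Proposition~\ref{hull}). Section~\ref{s:covers} introduces polynomial covers and treats commutative algebras, and Section~\ref{s:CM} proves the Macaulayfication theorem. Section~\ref{s:can} is auxiliary. It provides a canonical bimodule for a Cohen--Macaulay PI algebra, starting from a formula of Iyengar, Lipman and Neeman \cite{ILN}. The main theorems are deduced in Section~\ref{s:Gor}. Section~\ref{s:Gorcx}, on Gorenstein complexes, uses only Lemma~\ref{trivial} from the earlier sections.

\section{Noetherian PI algebras}\label{s:PI}

Until Section~\ref{s:Gorcx}, algebras and unadorned tensor products are over a fixed field $k$. Modules are left modules unless we say otherwise, ideals are two-sided, and noetherian means noetherian on both sides. To shorten the statements, a \emph{PI algebra} always means an affine noetherian algebra satisfying a polynomial identity. This class is closed under quotients, opposites and adjunction of central variables. Simple modules over a PI algebra are finite-dimensional \cite[\S13.10]{MR}. A homomorphism $A\to B$ is \emph{finite} if $B$ is finitely generated as a left and as a right $A$-module.

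We write $\dim M$ for the Gelfand--Kirillov dimension of a finitely generated module, with $\dim 0=-\infty$. Over a commutative algebra this is the dimension of the support. It is unchanged by restriction along finite homomorphisms, and adjoining a central variable raises it by one \cite{KL}. Over a PI algebra it is exact: $\dim M=\max\{\dim M',\dim M/M'\}$ for every submodule $M'\subseteq M$ \cite{Len84}.

\subsection{Cohen--Macaulay modules}
For a finitely generated module $M$ over a PI algebra $A$, put
\[
\depth M=\inf\{i\mid \Ext^i_A(S,M)\neq0\text{ for some finite-dimensional $A$-module }S\}.
\]
It suffices to test on simple modules $S$. We say that $M$ is \emph{$n$-Cohen--Macaulay} if $\dim M\leq n\leq\depth M$. If $A$ is commutative, then $\depth M$ is the least depth of $M$ at a maximal ideal, and we recover the Cohen--Macaulay modules of pure dimension $n$ (including the zero module).

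\begin{lemma}\label{CM-basic}
Let $A$ be a PI algebra. All modules below are finitely generated.
\begin{enumerate}[(i)]
\item If $A\to B$ is a finite homomorphism of PI algebras, then a $B$-module is $n$-Cohen--Macaulay over $B$ if and only if it is so over $A$.
\item If $M$ is $n$-Cohen--Macaulay, then $M[s]$ is $(n+1)$-Cohen--Macaulay over $A[s]$.
\item Let $0\to M'\to M\to M''\to0$ be exact and let $M''$ be $n$-Cohen--Macaulay. If $M'$ is $n$-Cohen--Macaulay, then so is $M$. If $M$ is $(n+1)$-Cohen--Macaulay, then so is $M'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $e$ be the depth of $M$ over $B$. For a finite-dimensional $A$-module $S$, the modules $\Tor_j^A(B,S)$ are finite-dimensional, and $\RHom_A(S,M)\cong\RHom_B(B\otimes_A^{\mathbf L}S,M)$. Hence $\Ext^i_A(S,M)=0$ for $i<e$. If $e$ is finite, we also get $\Ext^e_A(S,M)\cong\Ext^e_B(B\otimes_AS,M)$. When $S$ is a $B$-module, the surjection $B\otimes_AS\to S$ embeds $\Ext_B^e(S,M)$ into this group. So the depth over $A$ equals $e$.

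(ii) A simple $A[s]$-module $S$ is killed by a nonconstant polynomial $p\in k[s]$, which is regular on $A[s]$ and on $M[s]$. Thus
\[
\Ext^i_{A[s]}(S,M[s])\cong\Ext^{i-1}_{A[s]/(p)}(S,M[s]/pM[s]).
\]
As an $A$-module, $M[s]/pM[s]$ is a finite direct sum of copies of $M$. By the equality of depths proved in (i), the right-hand side vanishes for $i\leq n$.

(iii) This follows from the long exact sequence of $\Ext$ and the exactness of $\dim$.
\end{proof}

\subsection{Trace rings}
Let $A$ be a prime PI algebra with centre $C$. Every nonzero ideal of $A$ contains a nonzero element of $C$, and inverting the nonzero elements of $C$ gives a simple ring $Q$ \cite[\S13.6]{MR}. The \emph{trace ring} $T$ of $A$ satisfies $A\subseteq T\subseteq Q$ and has the following properties \cite[\S13.9]{MR}: the inclusion $A\to T$ is finite, $T$ is a finite module over an affine central subalgebra, and some nonzero ideal $\cf$ of $T$ is contained in $A$. In particular, there is a finite homomorphism $k[z]\to T$ with central image, where $z$ is a finite set of variables.

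\begin{lemma}\label{layer}
Let $A\neq0$ be a PI algebra and $M$ a finitely generated $A$-module. There are a nonzero ideal $I$ and a prime ideal $P$ of $A$ such that $PIM=0$, the action of $A/P$ on $IM$ extends to the trace ring $T$ of $A/P$, and every $A$-endomorphism of $IM$ is $T$-linear.
\end{lemma}
\begin{proof}
Choose a nonzero ideal $I_0$ whose left annihilator $P$ is as large as possible. Then $P$ is prime. Let $C$, $Q$ and $\cf$ be as above, for the algebra $A/P$. The $C$-torsion part of $I_0M$ is a finitely generated submodule, so it is killed by some nonzero $c\in C$. Consequently $cI_0M$ is $C$-torsion-free, and it embeds into the $Q$-module $Q\otimes_{A/P}I_0M$. The ideal $I=\cf cI_0$ is nonzero because $I_0$ is faithful over $A/P$. The submodule $IM=\cf(cI_0M)$ of this $Q$-module is stable under $T$. Finally, an endomorphism of $IM$ extends to a $Q$-linear endomorphism of its localization.
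\end{proof}

Noetherian induction on $A$, applied to $M/IM$, gives the following.

\begin{cor}\label{devissage}
Every finitely generated module over a PI algebra $A$ has a finite filtration whose factors are finitely generated modules over trace rings of prime quotients of $A$.
\end{cor}

\subsection{Adjoining central variables}
We now want to extend the action of $k[z]$ from $IM$ to $M$, at the cost of changing $M$. The argument is close to those used for essential extensions over fully bounded rings \cite{Jat74} and for the representability of noetherian PI algebras \cite{An92}.

Fix a PI algebra $A$ and a finite set $z$ of central variables, and put $\Lambda=A[z]$. Let $\Scal$ be the class of $\Lambda$-modules which are finitely generated both over $A$ and over $k[z]$. It is closed under submodules, quotients and extensions. We use the same notation for right modules.

For ideals $L'\subseteq L$ of $\Lambda$, the bimodule $L/L'$ lies in $\Scal$ as a left module if and only if it does so as a right module. Indeed, the two actions of $k[z]$ agree. Furthermore, the degree in $z$ gives an exhaustive ascending filtration of $L/L'$ by $A$-subbimodules that are finitely generated on both sides, and finiteness over $A$ on either side means that this filtration stops.

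Call an ideal $J$ \emph{cofinite} if $\Lambda/J\in\Scal$. The annihilator of a module $X\in\Scal$ is cofinite, because a set of $r$ generators of $X$ over $k[z]$ gives an embedding of $\Lambda/\ann X$ into $X^r$.

\begin{lemma}\label{AR}
If a finitely generated $\Lambda$-module $Y$ has an essential submodule in $\Scal$, then $Y\in\Scal$.
\end{lemma}
\begin{proof}
Let $X$ be the largest submodule of $Y$ in $\Scal$, and suppose that $X\neq Y$. Choose $Y'$ with $X\subsetneq Y'\subseteq Y$ such that $P=\ann(Y'/X)$ is as large as possible. Then $P$ is prime, and it is the annihilator of every nonzero submodule of $Y'/X$. By the choice of $X$, the ideal $P$ is not cofinite, so it contains no cofinite ideal.

Put $J=\ann X$. The bimodule $P/JP$ lies in $\Scal$ as a left module, hence also as a right module. Its right annihilator $J'$ is therefore cofinite, and $PJ'\subseteq JP$. Let $Y''=J'Y'$. Then $PY''\subseteq JPY'\subseteq JX=0$. Also $Y''\not\subseteq X$, since $J'\not\subseteq P$. Thus $Y''$ is a faithful $\Lambda/P$-module.

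Choose a nonzero central element $c$ of $\Lambda/P$ in $(J+P)/P$. It kills the essential submodule $Y''\cap X$ of $Y''$. For large $e$ the kernel and the image of $c^e$ on $Y''$ meet trivially, so $c^eY''=0$. This contradicts faithfulness.
\end{proof}

\begin{prop}\label{hull}
Let $A\neq0$ be a PI algebra, $M$ a finitely generated $A$-module, and $E=\End_A(M)$. There exist
\begin{itemize}
\item a nonzero ideal $I$ of $A$,
\item a quotient $B$ of a polynomial ring $A[z]$ such that $A\to B$ and $k[z]\to B$ are finite,
\item a $B$-module $M^\sharp$ on which $E$ acts by $B$-linear maps, and an $A$-linear, $E$-equivariant map $\iota\colon M\to M^\sharp$,
\end{itemize}
such that $M^\sharp=B\,\iota(M)$, the map $\iota$ is injective on $IM$, and $\iota(IM)=IM^\sharp$.
\end{prop}
\begin{proof}
Take $I$ and $T$ from Lemma~\ref{layer}, and a finite homomorphism $k[z]\to T$ with central image. Then $N=IM$ is an $A[z]$-module in $\Scal$, and $E$ acts on it by $A[z]$-linear maps. Let $K_0$ be the kernel of the multiplication map $N[z]\to N$, and put $Y=M[z]/K_0$. The ring $E$ acts on $Y$, and the natural map $M\to Y$ identifies $N$ with the $A[z]$-submodule $N[z]/K_0$.

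Let $K$ be maximal among the submodules of $Y$ with $K\cap N=0$. Then $N$ is essential in $Y/K$, so $J=\ann(Y/K)$ is cofinite by Lemma~\ref{AR}. Moreover $JY\cap N=0$. Put $B=A[z]/J$ and $M^\sharp=Y/JY$. The last assertion holds because $IM^\sharp=k[z]\,\iota(N)=\iota(N)$.
\end{proof}

\section{Polynomial covers and commutative algebras}\label{s:covers}

Let $M$ be a finitely generated module over a PI algebra $A$. A \emph{polynomial cover} of $M$ is an $A[t]$-module $\wt M=M[t]/K$, where $t$ is a finite set of central variables and $K\subseteq(t)M[t]$ is a submodule stable under $\End_A(M)$. Thus $\wt M/(t)\wt M=M$. The following properties are immediate from the definition.
\begin{enumerate}[(P1)]
\item $M[s]$ is a polynomial cover of $M$, and a polynomial cover of a polynomial cover of $M$ is one of $M$.
\item A ring acting on $M$ by $A$-linear maps also acts on $\wt M$.
\item A polynomial cover of $M_1\oplus M_2$ is a direct sum $\wt M_1\oplus\wt M_2$ of polynomial covers, and every $A$-linear map $M_i\to M_j$ induces a map $\wt M_i\to\wt M_j$.
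\end{enumerate}

The aim of this section is Proposition~\ref{comm}. It is a form of arithmetic Macaulayfication, known for rings by \cite{Kaw02} and for modules over local rings by \cite{Kaw02,CC17}. We need it globally and for modules, so we derive it from the next theorem. If $Y$ is an integral scheme birational over $\Spec Z$, the \emph{strict transform} of a $Z$-module is its pullback to $Y$ modulo torsion.

\begin{theorem}[{\cite[Theorem~4.1]{Kaw00}; in this form \cite[\S3]{Ces21}}]\label{Kawasaki}
Let $(Z,\mm)$ be a regular local ring of dimension $n$ and $M\neq0$ a finitely generated torsion-free $Z$-module. Let $x_1,\dots,x_r\in\mm$ be part of a system of parameters and put $M_i=M/(x_1,\dots,x_i)M$. Assume that $M_r$ is Cohen--Macaulay and that
\[
x_i\in\prod_{j\leq n-i}\ann H^j_\mm(M_{i-1})\qquad(1\leq i\leq r).
\]
Then the strict transform of $M$ on the blow-up of $\prod_{i=1}^r(x_1,\dots,x_i)$ is Cohen--Macaulay.
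\end{theorem}

\begin{lemma}\label{blowup}
Let $Z$ be a polynomial ring in $n$ variables and $M\neq0$ a finitely generated torsion-free $Z$-module. There is a nonzero ideal $\bfr$ of $Z$ such that the strict transform $F$ of $M$ on the blow-up $Y$ of $\bfr$ is Cohen--Macaulay and $M\to\RGamma(Y,F)$ is an isomorphism.
\end{lemma}
\begin{proof}
We choose nonzero elements $x_1,\dots,x_n$ inductively.\emph{Notation.} Put $M_i=M/(x_1,\dots,x_i)M$. Let $Y_i$ be the blow-up of $\prod_{j\leq i}(x_1,\dots,x_j)$ and $F_i$ the strict transform of $M$ on it. Then $Y_0=Y_1=\Spec Z$, and for $i\geq1$ the ideal $\mathcal L_i=(x_1,\dots,x_i)\mathcal O_{Y_i}$ is invertible.

\emph{Choice of $x_i$.} Suppose that $(x_1,\dots,x_{i-1})$ is the unit ideal or has height $i-1$. The ideal
\[
\af_i=\prod_{q=i}^n\ann\Ext^q_Z(M_{i-1},Z)
\]
is the unit ideal or has height at least $i$. Choose $0\neq x_i\in\af_i$ outside the minimal primes of $(x_1,\dots,x_{i-1})$. If $i\geq2$, replace $x_i$ by a power, so that it kills all the $x_i$-power torsion of the coherent sheaf $F_{i-1}/\mathcal L_{i-1}F_{i-1}$. At the end, put $\bfr=\prod_{i=1}^n(x_1,\dots,x_i)$, so that $Y=Y_n$ and $F=F_n$.

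\emph{The sheaf $F$ is Cohen--Macaulay.} Let $\mm$ be a maximal ideal of $Z$, and let $r$ be largest with $x_1,\dots,x_r\in\mm$. If $r<n$, then $\af_{r+1}\not\subseteq\mm$, so $(M_r)_\mm$ is Cohen--Macaulay by local duality. If $r=n$, then $(M_r)_\mm$ has finite length. Local duality also shows that $x_1,\dots,x_r$ satisfy the annihilator condition of Theorem~\ref{Kawasaki} over $Z_\mm$. As $\bfr_\mm=\prod_{i\leq r}(x_1,\dots,x_i)_\mm$, the theorem applies.

\emph{Cohomology.} It suffices to show, for $i\geq2$, that the derived direct image of $F_i$ on $Y_{i-1}$ is $F_{i-1}$. Work on an affine open set of $Y_{i-1}$ where $\mathcal L_{i-1}=(g)$. Let $V$ be the module of sections of $F_{i-1}$ there, and put $x=x_i$. Over this open set, $Y_i$ is the blow-up of $(g,x)$. The \v Cech complex of $F_i$ for its two standard charts is
\[
V[x/g]\oplus V[g/x]\longrightarrow V[x/g,g/x],
\]
with all terms inside the generic fibre of $V$. This map is onto. An element of its kernel has two expressions
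\[
\sum_{j=0}^a(x/g)^jv_j=\sum_{j=0}^b(g/x)^jw_j\qquad(v_j,w_j\in V).
\]
If $a\geq1$, multiplication by $g^ax^b$ shows that $x^{a+b}v_a\in gV$. Hence $xv_a\in gV$ by the choice of $x$, and we can lower $a$. So the kernel is $V$.
\end{proof}

In the next proof, the first step goes back to Ogoma \cite{Og85}, and the last step is the usual cohomological criterion for a Rees algebra to be Cohen--Macaulay (see \cite{Lip94}).

\begin{prop}\label{comm}
Let $Z$ be a commutative affine algebra, $n\geq0$, and $M$ a finitely generated $Z$-module with $\dim M\leq n$. Then $M$ has an $(n+1)$-Cohen--Macaulay polynomial cover.
\end{prop}
\begin{proof}
We may assume that $M\neq0$. For $\pp\in\Ass M$, let $M_{(\pp)}$ be the image of $M$ in $M_\pp/\pp^eM_\pp$. Take $e$ so large that $M\to\prod_\pp M_{(\pp)}$ is injective, which is possible by primary decomposition. Consider the image of
\[
M[t_1,\dots,t_n]\longrightarrow\prod_{\pp\in\Ass M}M_{(\pp)}[t_1,\dots,t_{n-\dim Z/\pp}],
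\]
where on each factor the missing variables act as zero. This image is a polynomial cover of $M$, and all its associated primes have dimension $n$. By (P1), we may assume that $M$ itself has this property.

By Noether normalization, $M$ is finitely generated and torsion-free over a polynomial subring $Z_0\subseteq Z/\ann M$ in $n$ variables. A polynomial cover over $Z_0$ is one over $Z$, since $Z$ and $\End_Z(M)$ act by $Z_0$-linear maps. By Lemma~\ref{CM-basic}(i), we may assume that $Z=Z_0$.

Take $\bfr$, $Y$ and $F$ from Lemma~\ref{blowup}. Since $F$ is Cohen--Macaulay with full support, its Grothendieck dual is a single coherent sheaf $F'$, up to shift. More precisely,
\begin{equation}\label{GD}
\RHom_Z(\RGamma(Y,F(-j)),Z)\cong\RGamma(Y,F'(j))\qquad(j\in\mathbb Z).
\end{equation}
Choose $m\geq1$ such that, for all $j\geq m$, the sheaves $F(j)$ and $F'(j)$ have no higher cohomology and $H^0(Y,F(j))=\bfr^jM$. Put
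\[
S=\bigoplus_{j\geq0}\bfr^{jm},\qquad\wt M=\bigoplus_{j\geq0}\bfr^{jm}M.
\]
A set of generators of $\bfr^m$ presents $\wt M$ as a polynomial cover of $M$. We have $\dim\wt M\leq\dim S=n+1$.

Outside $V(S_+)$, the scheme $\Spec S$ is a $\mathbb G_m$-torsor over $Y$ and $\wt M$ is the pullback of $F$. So $\wt M$ has depth $n+1$ at the closed points there. The remaining maximal ideals are $\mm+S_+$, with $\mm$ maximal in $Z$. In the triangle
\[
\RGamma_{S_+}\wt M\longrightarrow\wt M\longrightarrow\bigoplus_{j\in\mathbb Z}\RGamma(Y,F(jm))\overset{+}{\longrightarrow}
\]
the second map is an isomorphism in degrees $j>0$ by the choice of $m$, and in degree $0$ by Lemma~\ref{blowup}. Hence
\[
H^{i+1}_{\mm+S_+}(\wt M)\cong\bigoplus_{j>0}H^i_\mm\bigl(\RGamma(Y,F(-jm))\bigr).
\]
By \eqref{GD} and local duality over $Z_\mm$, the right-hand side vanishes for $i\neq n$.
\end{proof}

\section{Cohen--Macaulay covers of PI algebras}\label{s:CM}

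We can now pass from commutative algebras to all PI algebras. The gluing below needs the sharp value $n+1$ in Proposition~\ref{comm}.

\begin{theorem}\label{CM-cover}
Every finitely generated module $M$ over a PI algebra $A$ has an $n$-Cohen--Macaulay polynomial cover, for all sufficiently large $n$.

In particular, there is an ideal $K\subseteq(t)$ of some polynomial ring $A[t]$ such that $\wt A=A[t]/K$ is Cohen--Macaulay, that is, $n$-Cohen--Macaulay as a left module over itself for some $n$.
\end{theorem}
\begin{proof}
The last claim is the case $M=A$: a left ideal of $A[t]$ stable under $\End_A(A)$ is two-sided. By (P1) and Lemma~\ref{CM-basic}(ii), it is enough to find one value of $n$. By noetherian induction, we may assume that $A\neq0$ and that the theorem holds for all proper quotients of $A$.

Let $E$, $I$, $z$, $B$ and $\iota\colon M\to M^\sharp$ be as in Proposition~\ref{hull}. We identify $N=IM$ with its image in $M^\sharp$, and put
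\[
M'=M/N,\qquad M_0=M^\sharp/N.
\]
These are finitely generated $A/I$-modules, and $\iota$ induces a map $M'\to M_0$. The map $M\to M^\sharp\oplus M'$ is injective. We use Lemma~\ref{CM-basic}(i) without comment to pass between rings.

\smallskip\noindent\emph{Step 1: the quotient.} By induction, $M'\oplus M_0$ has an $n$-Cohen--Macaulay polynomial cover $\wt M'\oplus\wt M_0$, in variables $t$, for some $n\geq\max\{\dim N,0\}$. By (P2) and (P3), the ring $E$ acts on both summands, the variables $z$ act on $\wt M_0$, and there is an $E$-equivariant $A[t]$-linear map $\wt M'\to\wt M_0$. Thus $\wt M_0$ is a quotient of the $B[t]$-module $M_0[t]$.

\smallskip\noindent\emph{Step 2: the part which is finite over the centre.} Form the $B[t]$-module
\[
X=M^\sharp\times_{M_0}\wt M_0,
\]
where $t$ acts as zero on $M^\sharp$ and $M_0$. There is an exact sequence $0\to N\to X\to\wt M_0\to0$. It shows that the natural map $M^\sharp[t]\to X$ is onto and that $\dim X\leq n$.

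Since $X$ is finitely generated over $k[z,t]$, Proposition~\ref{comm} gives an $(n+1)$-Cohen--Macaulay polynomial cover $\wt X$ of $X$ over $k[z,t]$, in variables $u=(u_j)$. Both $B$ and $E$ act on $X$ by $k[z,t]$-linear maps. So $\wt X$ is an $E$-equivariant quotient of the $B[t,u]$-module $M^\sharp[t,u]$. Let $L$ be the kernel of the surjection $\wt X\to X\to\wt M_0$. By Lemma~\ref{CM-basic}(iii), $L$ is $(n+1)$-Cohen--Macaulay. Since $\wt X/(u)\wt X=X$, we have
\begin{equation}\label{L}
L=(u)\wt X+(\text{the image of $N$ in }\wt X).
\end{equation}

\smallskip\noindent\emph{Step 3: gluing.} Choose monomials $b_1=1,b_2,\dots,b_r$ in $z$ which generate $B$ as an $A$-module. Introduce variables $v=(v_{ij})$ and $s$, and put $A^+=A[t,v,s]$. There are finite homomorphisms
\[
A^+\to B[t,u],\quad v_{ij}\mapsto b_iu_j,\ s\mapsto0,\qquad\text{and}\qquad A^+\to A[t,s],\quad v_{ij}\mapsto0.
\]
Through them, $\wt X$ and $\wt M'[s]$ become finitely generated $A^+$-modules. Both map $A^+$-linearly to $\wt M_0$, on which $v$ and $s$ act as zero. Define
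\[
\wt M=\wt X\times_{\wt M_0}\wt M'[s].
\]
In the exact sequence
\[
0\longrightarrow L\longrightarrow\wt M\longrightarrow\wt M'[s]\longrightarrow0
\]
both outer terms are $(n+1)$-Cohen--Macaulay. Hence so is $\wt M$.

\smallskip\noindent\emph{Step 4: $\wt M$ is a polynomial cover of $M$.} The maps $M\to M^\sharp\to\wt X$ and $M\to M'\to\wt M'[s]$ agree in $\wt M_0$. They induce an $A^+$-linear, $E$-equivariant map
\[
\rho\colon M[t,v,s]\longrightarrow\wt M.
\]
Its composite with $\wt M\to\wt M'[s]$ is onto. So to prove that $\rho$ is onto, we must show that its image contains $L$, which is the set of elements with second coordinate zero. The second summand of \eqref{L} is $\rho(N)$. As $M^\sharp=\sum_ib_i\,\iota(M)$, the first summand is spanned by the elements
\[
t^\alpha u^\beta u_jb_i\,\iota(m)\qquad(m\in M).
\]
Such an element is the first coordinate of $\rho\bigl(t^\alpha\prod_lv_{1l}^{\beta_l}\,v_{ij}\,m\bigr)$, whose second coordinate is zero. Hence $\rho$ is onto.

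Finally, the natural map $\wt M\to M^\sharp\oplus M'$ kills $(t,v,s)\wt M$, and its composite with $\rho$ is injective on $M$. Therefore every element of $\ker\rho$ has constant term zero.
\end{proof}

An algebra $A$ is \emph{connected graded} if $A=\bigoplus_{i\geq0}A_i$ with $A_0=k$. The construction respects such gradings.

\begin{prop}\label{CM-graded}
If $A$ is connected graded and $M$ is graded, then the cover $M[t]/K$ in Theorem~\ref{CM-cover} can be chosen with $K$ graded, for an assignment of positive degrees to the variables $t$.
\end{prop}
\begin{proof}
We run the induction over graded quotients of $A$, and check that each choice can be made homogeneously.

In Lemma~\ref{layer}, choose $I_0$ among the graded ideals. Then $P$ is graded, and it is prime because this can be tested on graded ideals. The $C$-torsion submodule is graded, so $c$ can be taken homogeneous. The trace ring $T$ is graded, since it is generated by the coefficients of the characteristic polynomials of homogeneous elements. Take for $\cf$ the largest ideal of $T$ contained in $A/P$, which is graded. As a finitely generated graded $A$-module, $T$ is bounded below and has finite-dimensional components. Its centre is thus a nonnegatively graded affine domain with finite-dimensional part of degree zero. So the elements $z$ can be taken homogeneous of positive degree.

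In Proposition~\ref{hull}, choose $K$ maximal among the graded submodules meeting $N$ trivially. A graded submodule which is essential in the graded sense is essential \cite[Chapter~I]{NVO}. So Lemma~\ref{AR} still applies, and $J$ is graded.

In Proposition~\ref{comm}, the modules $M_{(\pp)}$ are graded. Give the $t_i$ degree one, and use a homogeneous Noether normalization. In Lemma~\ref{blowup}, homogeneous prime avoidance provides a homogeneous $x_i\in\af_i$ of positive degree, because the primes to be avoided have height $i-1<n$. Choose homogeneous generators of $\bfr^m$, and give degree $1+\deg a$ to the variable corresponding to a generator $a$.

In Step~3 above, put $\deg v_{ij}=\deg b_i+\deg u_j$ and $\deg s=1$.
\end{proof}

\section{Canonical bimodules}\label{s:can}

To go from Cohen--Macaulay to Gorenstein algebras we need a canonical bimodule. If the algebra has a noetherian connected filtration, one is provided by the dualizing complexes of Van den Bergh \cite{VdB97} and Yekutieli--Zhang \cite{YZ99}. By \cite{SZ} we cannot assume this, so we give a direct construction. It adapts the description of the dualizing complex of a commutative algebra by Hochschild homology \cite[\S4]{ILN}.

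For an $A$-bimodule $X$, let $C(A,X)$ be the Hochschild chain complex, with $X\otimes A^{\otimes j}$ in cohomological degree $-j$. For a complex $X$ we take the direct sum totalization. The functor $C(A,-)$ is exact and preserves quasi-isomorphisms. For a left module $U$ and a right module $U'$, the action maps
\begin{equation}\label{bar}
C(A,U\otimes A)\to U\qquad\text{and}\qquad C(A,A\otimes U')\to U'
\end{equation}
are quasi-isomorphisms, being bar resolutions.

Given a left module $M$ and a vector space $V$, regard $\Hom_k(M,A\otimes V)$ as a bimodule by $(afb)(m)=af(bm)$, and put
\[
\DD_A(M;V)=C(A,\Hom_k(M,A\otimes V)),\qquad\DD_A(M)=\DD_A(M;k).
\]
Right multiplication on $A$ makes these into complexes of right $A$-modules. They are exact contravariant functors of $M$. By functoriality, $R_A=\DD_A(A)$ is a complex of bimodules.

\begin{lemma}\label{change}
Let $A\to B$ be a finite homomorphism of PI algebras and $M$ a $B$-module. Then the natural map $\DD_A(M;V)\to\DD_B(M;V)$ is a quasi-isomorphism of complexes of right $A$-modules.
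\end{lemma}
\begin{proof}
Consider the $A$-$B$-bimodule $X=\Hom_k(M,A\otimes V)$. For a right $A$-module $U$, the natural map $U\otimes_AX\to\Hom_k(M,U\otimes V)$ is bijective if $U$ is finitely generated free, and its target is exact in $U$. Resolving $B$ by finitely generated free right $A$-modules, we get $B\otimes_A^{\mathbf L}X\cong\Hom_k(M,B\otimes V)$.

So if $Q\to X$ is a resolution by free $A$-$B$-bimodules, then $B\otimes_AQ$ resolves $\Hom_k(M,B\otimes V)$. It remains to see that $C(A,Q)\to C(B,B\otimes_AQ)$ is a quasi-isomorphism. This can be checked on each term $A\otimes W\otimes B$ of $Q$, where both sides resolve $W\otimes B$ by \eqref{bar}.
\end{proof}

\begin{prop}\label{finite}
Let $A$ be a PI algebra and $M$ a finitely generated $A$-module.
\begin{enumerate}[(i)]
\item Each $H^{-i}\DD_A(M)$ is a finitely generated right module of dimension at most $i$. It vanishes for $i>\dim M$, and it has dimension $i$ for $i=\dim M$.
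\item The map $\DD_A(M)\otimes V\to\DD_A(M;V)$ is a quasi-isomorphism for every $V$.
\item There is a natural isomorphism $\DD_A(M)\cong\RHom_A(M,R_A)$.
\item If $M$ is finite-dimensional, then $\DD_A(M)\cong M^*=\Hom_k(M,k)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i), (ii) Suppose first that $A=Z$ is a polynomial ring in $q$ variables. The Koszul resolution of the diagonal is self-dual, so Hochschild homology is Hochschild cohomology shifted by $q$. This gives
\[
C(Z,\Hom_k(M,N))\cong\RHom_Z(M,N)[q],
\]
naturally in $N$. Both claims are now standard properties of $\Ext_Z^{q-i}(M,Z)$.

Next let $M$ be a module over the trace ring $T$ of a prime quotient of $A$. The claims follow from Lemma~\ref{change}, applied to the finite homomorphisms $k[z]\to T\leftarrow A$.

By Corollary~\ref{devissage}, it remains to show that the claims pass to an extension $0\to M'\to M\to M''\to0$. This follows from the long exact sequences. For the last claim of (i), put $m=\dim M$ and use the exact sequence
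\[
0\to H^{-m}\DD_A(M'')\to H^{-m}\DD_A(M)\to H^{-m}\DD_A(M')\to H^{1-m}\DD_A(M''),
\]
whose last term has dimension less than $m$.

(iii) Choose a quasi-isomorphism from $R_A$ to a bounded below complex $\mathcal I$ of injective bimodules. These are injective on each side. An element $m\in M$ is a map $A\to M$, and so it gives a map $\DD_A(M)\to R_A$. This defines a natural map $\DD_A(M)\to\Hom_A(M,\mathcal I)$ of complexes of right modules. Its cone $K(M)$ is exact in $M$ and acyclic for finitely generated free $M$. Hence $H^iK(M)\cong H^{i-j}K(\Omega^jM)$, where $\Omega^jM$ is a finitely generated $j$-th syzygy. By (i), the complex $K(N)$ has no cohomology below degree $-\dim A-1$ for any finitely generated $N$. Taking $j$ large shows that $K(M)$ is acyclic.

(iv) Here $\Hom_k(M,A)=A\otimes M^*$, and \eqref{bar} applies.
\end{proof}

The same results hold for right modules, with $R_{A^\op}$ in place of $R_A$. In fact, the two complexes agree.

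\begin{lemma}\label{symmetry}
For a PI algebra $A$, the complexes $R_A$ and $R_{A^\op}$ are isomorphic in the derived category of $A$-bimodules.
\end{lemma}
\begin{proof}
The space $\End_k(A)$ has two commuting bimodule structures, given by $(afb)(m)=af(bm)$ and by $(afb)(m)=f(ma)b$. The complex $R_A$ is the Hochschild complex for the first one, with the bimodule structure induced by the second. For $R_{A^\op}$ the roles are exchanged.

The space $X=\Hom_k(A,A\otimes A)$ has three commuting bimodule structures, for which $(afb)(m)$ is respectively
\[
(a\otimes1)f(bm),\qquad f(ma)(1\otimes b),\qquad(1\otimes a)f(m)(b\otimes1).
\]
Write $C_1$ and $C_2$ for the Hochschild complexes with respect to the first two. Then $C_2(A,C_1(A,X))\cong C_1(A,C_2(A,X))$, as complexes of bimodules for the third structure. By Proposition~\ref{finite}(ii) for $A$ and for $A^\op$, the maps
\[
R_A\otimes A\to C_1(A,X)\qquad\text{and}\qquad A\otimes R_{A^\op}\to C_2(A,X)
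\]
are quasi-isomorphisms, compatible with the remaining structures. By \eqref{bar}, so are the maps
\[
C_2(A,R_A\otimes A)\to R_A\qquad\text{and}\qquad C_1(A,A\otimes R_{A^\op})\to R_{A^\op},
\]
induced by $x\otimes a\mapsto ax$ and $a\otimes x\mapsto xa$. These last two maps are bimodule maps for the third structure.
\end{proof}

Thus $F=\RHom_A(-,R_A)$ and $F'=\RHom_{A^\op}(-,R_A)$ are functors between $\Db(A)$ and $\Db(A^\op)$, and both have the properties listed in Proposition~\ref{finite}.

\begin{lemma}\label{bidual}
For every finitely generated module $M$ over a PI algebra $A$, the biduality map $\eta_M\colon M\to F'FM$ is an isomorphism. The same is true for right modules.
\end{lemma}
\begin{proof}
Let $S$ be simple. Then $F'FS\cong S$ by Proposition~\ref{finite}(iv). The map $\eta_S$ is nonzero, because $F(\eta_S)$ is a split epimorphism onto $FS\neq0$. So $\eta_S$ is an isomorphism. This settles the finite-dimensional modules.

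We proceed by induction on $\dim M$. By Corollary~\ref{devissage}, we may assume that $M$ is a module over a trace ring, and so is finitely generated over a polynomial ring $k[z]$ acting by $A$-linear maps. Filtering further, we may assume that $M$ is torsion-free over a domain $Z=k[z]/\pp$, with $\dim Z>0$.

Computing with the complex $\mathcal I$ above, we make the cone of $\eta_M$ functorial in $M$. Let $H$ be one of its cohomology modules. It is finitely generated over $A$, and $Z$ acts on it by $A$-linear maps. If $0\neq c\in Z$, then $\dim M/cM<\dim M$, so $c$ acts bijectively on $H$ by induction. Hence for any simple module $S$, the finite-dimensional space $\Hom_A(H,S)$ is a vector space over the fraction field of $Z$. This field is infinite-dimensional over $k$. Thus $H$ has no simple quotient, and $H=0$.
\end{proof}

\begin{prop}\label{canonical}
Let $A$ be a PI algebra which is $n$-Cohen--Macaulay as a left module. There is a bimodule $\omega$, finitely generated on both sides, with the following properties.
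\begin{enumerate}[(i)]
\item The maps $A\to\RHom_A(\omega,\omega)$ and $A\to\RHom_{A^\op}(\omega,\omega)$ are isomorphisms.
\item If $M\neq0$ is a finitely generated left module, then $\dim\Ext^i_A(M,\omega)\leq n-i$ for all $i$, and the least $i$ with $\Ext^i_A(M,\omega)\neq0$ is $n-\dim M$. The same is true for right modules.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $A\neq0$. Let $i$ be least with $H^{-i}R_A\neq0$, and let $S^*$ be a simple quotient of this right module. Since $F$ is a duality by Lemma~\ref{bidual},
\[
\Ext^i_A(S,A)\cong\Hom_{\mathcal D(A^\op)}(R_A,S^*[i])\cong\Hom_{A^\op}(H^{-i}R_A,S^*)\neq0.
\]
So $i\geq\depth A\geq n$. On the other hand, $H^{-j}R_A=0$ for $j>n$ by Proposition~\ref{finite}(i). Thus $R_A\cong\omega[n]$ for a bimodule $\omega$. Now (i) is Lemma~\ref{bidual} for the regular modules. Finite generation and (ii) follow from Proposition~\ref{finite} and Lemma~\ref{symmetry}.
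\end{proof}

\section{Homomorphic images of Gorenstein algebras}\label{s:Gor}

Let $G$ be a noetherian algebra. The \emph{grade} $j(M)$ of a finitely generated module is the least $i$ with $\Ext^i_G(M,G)\neq0$. Recall that $G$ is \emph{Auslander--Gorenstein} if, on both sides, it has finite injective dimension and every submodule of every $\Ext^i_G(M,G)$, with $M$ finitely generated, has grade at least $i$. It is \emph{Macaulay} if $j(M)+\dim M=\dim G$ for all nonzero finitely generated left and right modules $M$.

The following computation is classical, see \cite{FGR}.

\begin{lemma}\label{trivial}
Let $\Gamma$ be a noetherian ring and $W$ a bimodule, finitely generated on both sides, such that $\Gamma\to\RHom_\Gamma(W,W)$ and $\Gamma\to\RHom_{\Gamma^\op}(W,W)$ are isomorphisms. Then the trivial extension $\Lambda=\Gamma\ltimes W$ is noetherian, and for each left $\Lambda$-module $M$ there are isomorphisms of right $\Gamma$-modules
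\[
\Ext^i_\Lambda(M,\Lambda)\cong\Ext^i_\Gamma(M,W).
\]
The same is true for right modules.
\end{lemma}
\begin{proof}
The ring $\Lambda$ is finite over $\Gamma$ on both sides. By assumption, the projection $\Lambda\to W$ induces an isomorphism $\Lambda\cong\RHom_\Gamma(\Lambda,W)$ of $\Lambda$-$\Gamma$-bimodules. Now use adjunction.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be an affine noetherian PI algebra over a field. Then there is a surjective homomorphism $G\to A$, where $G$ is an affine noetherian PI algebra which is Auslander--Gorenstein and Macaulay. The surjection can be chosen to have a section which is an algebra homomorphism.
\end{theorem}
\begin{proof}
We may assume that $A\neq0$. Let $\wt A=A[t]/K$ be as in Theorem~\ref{CM-cover}. It is a PI algebra, and it is $n$-Cohen--Macaulay for some $n$. Take its bimodule $\omega$ from Proposition~\ref{canonical}, and put
\[
G=\wt A\ltimes\omega.
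\]
Then $G$ is finite over $\wt A$, hence affine and noetherian. It satisfies a polynomial identity because $\omega^2=0$. The composite $A\to\wt A\to G\to\wt A\to A$ is the identity.

Let $M\neq0$ be a finitely generated left $G$-module. Dimensions over $G$ and over $\wt A$ agree. So Lemma~\ref{trivial} and Proposition~\ref{canonical} give
\[
\dim\Ext^i_G(M,G)\leq n-i\qquad\text{and}\qquad j(M)=n-\dim M,
\]
and likewise for right modules. The inequality shows that $G$ has injective dimension at most $n$ on both sides. The equality for $M=G$ gives $\dim G=n$, so $G$ is Macaulay. A nonzero submodule $N$ of $\Ext^i_G(M,G)$ has $j(N)=n-\dim N\geq i$, so $G$ is Auslander--Gorenstein.
\end{proof}

A noetherian connected graded algebra $G$ is \emph{Artin--Schelter Gorenstein} if, on both sides, it has finite injective dimension and $\bigoplus_i\Ext^i_G(k,G)$ is one-dimensional.

\begin{theorem}\label{main-graded}
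Every noetherian connected graded algebra $A$ satisfying a polynomial identity is a graded homomorphic image of a noetherian Artin--Schelter Gorenstein algebra satisfying a polynomial identity.
\end{theorem}
\begin{proof}
The algebra $A$ is affine. By Proposition~\ref{CM-graded}, it is a graded quotient of a connected graded PI algebra $\wt A$ which is $n$-Cohen--Macaulay for some $n$. The rest is the argument of \cite{Jo99}.

Let $\mm$ be the augmentation ideal of $\wt A$. By \cite{VdB97} and \cite[\S5]{YZ99}, $\wt A$ has a balanced dualizing complex $D$. It is the graded dual of $\RGamma_\mm\wt A$, and $H^i_\mm(\wt A)=0$ for $i>\dim\wt A$. Since $\depth\wt A\geq n$, we also have $H^i_\mm(\wt A)=0$ for $i<n$. Thus $D\cong\omega[n]$ for a graded bimodule $\omega$, finitely generated on both sides. Shift the grading of $\omega$ so that it lives in positive degrees. Then $G=\wt A\ltimes\omega$ is a connected graded PI algebra. On both sides, $D$ has finite injective dimension and $\RHom(k,D)\cong k$. So $G$ is Artin--Schelter Gorenstein by Lemma~\ref{trivial}.
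\end{proof}

\begin{rmk}
The polynomial identity enters through trace rings and central elements of prime quotients. We do not know whether every noetherian connected graded algebra with a balanced dualizing complex is a quotient of a noetherian Artin--Schelter Gorenstein algebra.
\end{rmk}

\section{Gorenstein complexes and Gorenstein orders}\label{s:Gorcx}

In this section there is no base field, and $R$ is a commutative noetherian ring of finite Krull dimension. A \emph{Gorenstein complex} is an object $W\in\Db(R)$ such that, for each prime $\pp$, the group $\Ext^i_{R_\pp}(\kappa(\pp),W_\pp)$ is nonzero for exactly one integer $i=\mathsf d(\pp)$. By Bass's lemma, $\mathsf d$ is then a codimension function. So this is the notion of \cite[\S7]{HM}, with the convention that $W$ has full support.

By a \emph{Gorenstein order} we mean a module-finite algebra $\Lambda$, over some commutative noetherian ring $C$ of finite Krull dimension, with the following property. For each $\qq\in\Supp_C\Lambda$, the $C_\qq$-module $\Lambda_\qq$ is Cohen--Macaulay, and its dimension equals the injective dimension of the ring $\Lambda_\qq$ on either side (cf.\ \cite{GN02}).

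\begin{theorem}\label{Gor-order}
The following are equivalent for a commutative noetherian ring $R$ of finite Krull dimension:
\begin{enumerate}[(a)]
\item $R$ has a Gorenstein complex;
\item $R$ is a homomorphic image of a Gorenstein order.
\end{enumerate}
\end{theorem}
\begin{proof}
(b)$\Rightarrow$(a) Let $\Lambda\to R$ be a surjection from a Gorenstein order over $C$, and put $W=\RHom_\Lambda(R,\Lambda)$. This is a complex of $R$-modules. Its cohomology is finitely generated over $C$ and vanishes above degree $\dim C$. Let $\pp$ be a prime of $R$ lying over $\qq\in\Spec C$. Then $\kappa(\pp)$ is a $\Lambda_\qq$-module of finite length, and adjunction gives
\[
\Ext^i_{R_\pp}(\kappa(\pp),W_\pp)\cong\Ext^i_{\Lambda_\qq}(\kappa(\pp),\Lambda_\qq).
\]
Let $h$ be the dimension of the $C_\qq$-module $\Lambda_\qq$. The right-hand side vanishes for $i>h$ by assumption. It vanishes for $i<h$ because $\qq C_\qq$ contains a $\Lambda_\qq$-regular sequence of length $h$. It does not vanish for all $i$, because $\RHom_{\Lambda_\qq}(-,\Lambda_\qq)$ is a duality. So $W$ is a Gorenstein complex.

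(a)$\Rightarrow$(b) We first reduce to a Cohen--Macaulay ring. By \cite[Theorem~7.10]{HM}, $R$ is a homomorphic image of a Cohen--Macaulay ring $S$. Kawasaki's construction \cite[Theorem~1.3 and its proof]{Kaw08} produces such an $S$ as a Rees algebra over a finitely generated $R$-algebra. So we can take $S=R[t]/J$ for finitely many variables $t$.

If $W$ is a Gorenstein complex over $R$, then $W\otimes_RR[t]$ is one over $R[t]$, since $R\to R[t]$ is flat with regular fibres. By adjunction, $G=\RHom_{R[t]}(S,W\otimes_RR[t])$ is a Gorenstein complex over $S$. It now suffices to present $S$ as a quotient of a Gorenstein order, and we may assume that $\Spec S$ is connected.

For a prime $\pp$ of $S$, write $\wh{(-)}$ for $-\otimes_S\wh{S_\pp}$, and let $\omega$ be the canonical module of $\wh{S_\pp}$. By \cite[Lemma~7.2]{HM}, $\wh G$ is a shift of $\omega^r$ for some $r\geq1$. As $\Spec S$ is connected, we can shift $G$ so that it is a module. The algebra $E=\End_S(G)$ satisfies $\wh E\cong M_r(\wh{S_\pp})$. So $E$ is an Azumaya algebra, of constant degree $r$, as in \cite{FFGR}. The Brauer class of an Azumaya algebra is killed by its degree \cite[Chapter~IV]{KO}. Hence $E^{\otimes r}\cong\End_S(P)$ for some projective generator $P$, where the tensor powers are over $S$.

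For $0\leq i\leq r$, put $E_i=E^{\otimes i}$, so that $E_0=S$. For $0\leq i\leq r-2$, let $W_i$ be the $E_{i+1}$-$E_i$-bimodule $E_i\otimes_SG$. We close the cycle with the $E_0$-$E_{r-1}$-bimodule
\[
W_{r-1}=\Hom_S(P,S)\otimes_{E_r}(E_{r-1}\otimes_SG).
\]
Define
\[
\Gamma=\prod_{i=0}^{r-1}E_i,\qquad W'=\bigoplus_{i=0}^{r-1}W_i,\qquad\Lambda=\Gamma\ltimes W'.
\]
Then $\Lambda$ is a module-finite $S$-algebra which maps onto $E_0=S$.

Fix $\pp$ again. The ring $\wh\Gamma$ is a product of matrix algebras over $\wh{S_\pp}$. The bimodule $\wh{W'}$ is the tensor product of $\omega$ with an invertible $\wh\Gamma$-bimodule, which permutes the factors cyclically. By Morita theory, on each side $\wh{W'}$ is a maximal Cohen--Macaulay module of injective dimension $\dim S_\pp$ whose derived endomorphism ring is $\wh\Gamma$. By faithful flatness, $\Lambda_\pp$ is maximal Cohen--Macaulay over $S_\pp$, the pair $(\Gamma_\pp,W'_\pp)$ satisfies the hypotheses of Lemma~\ref{trivial}, and $W'_\pp$ has injective dimension at most $\dim S_\pp$ on each side. Therefore $\Lambda_\pp$ has injective dimension at most $\dim S_\pp$ on each side. It cannot be smaller. Otherwise the regular sequence argument above would give $\RHom_{\Lambda_\pp}(L,\Lambda_\pp)=0$ for a simple module $L$, whereas this functor is a duality. So $\Lambda$ is a Gorenstein order.
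\end{proof}

Combined with \cite{Kaw02} and \cite[Theorem~6.2]{HM}, this gives a presentation for each of the three kinds of duality. The ring $R$ has a dualizing complex, a Gorenstein complex, or a derived duality with a noetherian abelian category, exactly when it is a homomorphic image of a finite-dimensional commutative Gorenstein ring, of a Gorenstein order, or of a finite-dimensional Cohen--Macaulay ring, respectively.

\begin{ex}
Weston \cite{Wes88} constructed a Cohen--Macaulay local ring which has a Gorenstein module but no canonical module. By Theorem~\ref{Gor-order}, this ring is a homomorphic image of a Gorenstein order. It is not a homomorphic image of any commutative Gorenstein ring. On the other hand, a Cohen--Macaulay local ring with a non-Gorenstein formal fibre has no Gorenstein complex (see \cite[Remark~7.3]{HM}). So it is not a homomorphic image of any Gorenstein order.
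\end{ex}

\end{document}
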